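\documentclass[reqno,10pt,centertags]{amsart}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
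\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Renormalized Oscillation Theory at Many Energies]{Renormalized Oscillation Theory for Hamiltonian Systems at Arbitrarily Many Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 34B24, 34C10; Secondary: 34B20, 34L15.}
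\keywords{Matrix oscillation theory, Hamiltonian systems, higher Wronskians, essential spectral gaps, powers of differential operators.}

\begin{abstract}
Gesztesy and Zinchenko showed that the zeros of the Wronskian of two Weyl--Titchmarsh solutions of a Hamiltonian system count the eigenvalues between the two energies. We extend this theorem to Wronskians of any even number of solutions, and of any number in the matrix Sturm--Liouville case. If the energies are the roots of a real monic polynomial $p$, the zeros count the spectrum in the set $\{p<0\}$. The energies may lie in different essential spectral gaps, and may be eigenvalues, nonreal, or repeated.

The count is exact if equally many solutions are taken from each endpoint and, in the limit point case, if the two numbers differ by at most two. This range is optimal. For larger differences we determine the error, and we prove that it vanishes for Dirac-type and semibounded Schr\"odinger operators on the line.
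\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We first recall the renormalized oscillation theorem for two energies and what is known about Wronskians of more than two solutions. We then state our principal result.

Let $m\in\bbN$ and $-\infty\le a<b\le\infty$, and consider the Hamiltonian system
\begin{equation}\label{1.1}
J\psi'(x)=[zA(x)+B(x)]\psi(x),\quad x\in(a,b),\qquad
J=\begin{pmatrix}0_m&-I_m\\ I_m&0_m\end{pmatrix},
\end{equation}
with locally integrable $A\ge0$ and $B=B^*$ satisfying Atkinson's definiteness condition. The \emph{Dirac case} is $A=I_{2m}$. The \emph{Sturm--Liouville case} is
\begin{equation}\label{1.2}
A=\diag(R,0_m),\quad B=\diag(-V,P^{-1}),\quad P,R>0\ \text{a.e.},
\end{equation}
which corresponds to $R^{-1}[-(d/dx)P(d/dx)+V]$. If $P=R=I_m$ we speak of the \emph{Schr\"odinger case}. Let $T$ be a self-adjoint realization of \eqref{1.1} with separated boundary conditions, and let $E$ be its spectral measure. For $z\notin\si_\ess(T)$ the solutions that satisfy the boundary condition at $a$, respectively $b$, are spanned by the columns of a $2m\times m$ matrix $\Psi_-(z,\cdot)$, respectively $\Psi_+(z,\cdot)$. These are the Weyl--Titchmarsh solutions.

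Renormalized oscillation theory was introduced by Gesztesy, Simon, and Teschl \cite{GST96} for scalar Sturm--Liouville operators and carried over to Dirac operators in \cite{Te98}. The matrix version is due to Gesztesy and Zinchenko.

\begin{theorem}[{\cite[Theorems 3.10 and 4.2]{GZ17}}]\label{t1.1}
Suppose that $A=\diag(W,0)$ with $W>0$, and that each endpoint is either finite and regular, or infinite and in the limit point case. Let $\la_1<\la_2$ belong to $\bbR\setminus\si(T)$, with $(\la_1,\la_2)\cap\si_\ess(T)=\emptyset$. Then
\begin{equation}\label{1.3}
\dim\ran E((\la_1,\la_2))=\sum_{x\in(a,b)}\dim\ker\big(\Psi_+(\la_1,x)^*J\Psi_-(\la_2,x)\big).
\end{equation}
\end{theorem}

Howard and Sukhtayev obtained results of this type from the Maslov index \cite{HS18}. They then treated general $A\ge0$ with limit circle and intermediate endpoints \cite{HS22}, and nonlinear dependence on the spectral parameter \cite{HS25}. All these results involve two energies. The classical matrix oscillation theorem (see \cite[Ch.~1]{RK05}) involves one.

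Wronskians of more than two solutions have been studied mainly for scalar Schr\"odinger operators with discrete spectrum, in connection with Darboux--Crum transformations. Let $\psi_0,\psi_1,\dots$ be the eigenfunctions, in order of increasing eigenvalue. Krein \cite{Kr57} and Adler \cite{Ad94} determined when the Wronskian of $\psi_{k_1},\dots,\psi_{k_n}$ has no zeros; see \cite{GGM14} for an extension to other solutions in the case of shape invariant potentials. Garc\'ia-Ferrero and G\'omez-Ullate counted the zeros.

\begin{theorem}[\cite{GG15}]\label{t1.2}
Suppose that the eigenfunctions vanish at the endpoints and form a nondegenerate sequence in the sense of \cite{GG15}, which excludes common zeros of certain of their Wronskians. If $k_1<\dots<k_n$, then the Wronskian of $\psi_{k_1},\dots,\psi_{k_n}$ has exactly $\sum_{j=1}^n(-1)^{n-j}(k_j-j+1)$ zeros in $(a,b)$.
\end{theorem}

If $p$ is the monic polynomial whose roots are the $n$ eigenvalues involved, this alternating sum is the number of eigenvalues at which $p<0$. The left-hand side of \eqref{1.3} has the same form, with $p(t)=(t-\la_1)(t-\la_2)$. The proof of Theorem \ref{t1.2}, however, is an induction that starts from the number of zeros of a single scalar solution, and in an essential spectral gap that number is infinite.

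We now turn to general systems. Let $\la_1<\dots<\la_n$ belong to $\bbR\setminus\si_\ess(T)$. For each $j$ let $\Psi_j$ be either $\Psi_-(\la_j,\cdot)$ or $\Psi_+(\la_j,\cdot)$, and let $n_\pm$ be the number of times that $\Psi_\pm$ is chosen. After interchanging the endpoints if necessary, we may assume that
\[
s:=n_--n_+\ge0 .
\]
For $n=2k$ put
\begin{equation}\label{1.4}
\cW(x)=\begin{pmatrix}
\Psi_1(x)&\cdots&\Psi_n(x)\\
\la_1\Psi_1(x)&\cdots&\la_n\Psi_n(x)\\
\vdots&&\vdots\\
\la_1^{k-1}\Psi_1(x)&\cdots&\la_n^{k-1}\Psi_n(x)
\end{pmatrix}\in\bbC^{nm\times nm}
\end{equation}
and $\Omega=(\la_1,\la_2)\cup(\la_3,\la_4)\cup\dots\cup(\la_{n-1},\la_n)$. Odd $n=2k-1$ is admitted in the Sturm--Liouville case only. We then delete the last $m$ rows in \eqref{1.4} and put $\Omega=(-\infty,\la_1)\cup(\la_2,\la_3)\cup\dots\cup(\la_{n-1},\la_n)$. For a Schr\"odinger operator with smooth potential, row operations turn $\cW$ into the usual Wronskian matrix of derivatives of orders $0,\dots,n-1$.

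The number of zeros of $\cW$ is
\begin{equation}\label{1.5}
N(\cW)=\sum_{x\in(a,b)}\dim\ker\cW(x)
\end{equation}
if $n=2$, if $A>0$ a.e., and in the Sturm--Liouville case. For other systems a vector can stay in $\ker\cW(x)$ along an interval, and the multiplicity in \eqref{1.5} has to be replaced by \eqref{3.3}.

Finally, let $\de_s$ be the codimension in $\dom(|T|^{s/2})$ of the closure of the functions that vanish near $b$; see \eqref{2.6} for the precise definition. One always has $\de_s\le m\lceil s/2\rceil$. For distinct real energies, our principal result is the following.

\begin{theorem}\label{t1.3}
Assume Hypothesis \ref{h2.2}.

$(i)$ If $s=0$, or if $s\le2$ and $b$ is in the limit point case, then
\begin{equation}\label{1.6}
\dim\ran E(\Omega)=N(\cW).
\end{equation}

$(ii)$ If $b=\infty$, then \eqref{1.6} holds for every $s$ in the Dirac case, and in the Schr\"odinger case if $T$ is bounded from below.

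$(iii)$ In all cases, $N(\cW)\le\dim\ran E(\Omega)\le N(\cW)+\de_s$.

$(iv)$ Fix $n_\pm$. Suppose that $T$ is an operator with discrete spectrum, bounded from below if $n$ is odd. Then \eqref{1.6} holds for all choices of the energies if and only if $\de_s=0$. There is a scalar Sturm--Liouville operator on $[0,\infty)$, in the limit point case at $\infty$, for which \eqref{1.6} fails for suitable energies whenever $s\ge3$.
\end{theorem}

Theorem \ref{t1.1} is contained in the case $n_-=n_+=1$ of $(i)$; see Remark \ref{r4.4}. The classical half-line oscillation theorem corresponds to $n_-=1$, $n_+=0$. The $\la_j$ may be eigenvalues and may lie in different gaps. The set $\Omega$ may meet the essential spectrum, in which case both sides of \eqref{1.6} are infinite.

The full result, Theorem \ref{t4.2}, allows the roots of an arbitrary real polynomial as energies. When they avoid $\si(T)$, it identifies the error in $(iii)$ as the number of nonpositive eigenvalues of a Hermitian $\de_s\times\de_s$ matrix. Nonreal energies change $s$ without changing $\Omega$. This leads to an exact count for every self-adjoint realization and every real monic polynomial of even degree, with no condition on the position of its roots (Corollary \ref{c4.3}).

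In the proof we interpret the zeros of $\cW$ as focal points of the quadratic form of $p(T)$. Gluing solutions at zeros of a Wronskian is an idea from \cite{GST96}. The orthogonality of the glued functions and the use of monotone compressions extend \cite[Lemmas 3.5 and 3.8]{GZ17}, and the general scheme is that of Morse's focal point theorem (cf.\ \cite{He51}). What has to be found is a family of trial spaces adapted to $n$ energies, and the closure of its union. That this closure can be too small in the limit point case reflects the discovery of Chaudhuri and Everitt \cite{CE69} that the square of a limit point expression need not be limit point. The numbers $\de_s$ are also analogous to the index of determinacy of Berg and Dur\'an \cite{BD95} in the moment problem.

Section \ref{s2} collects the facts about Hamiltonian systems that we need. Section \ref{s3} counts the zeros of $\cW$ in a compact subinterval, and Section \ref{s4} passes to $(a,b)$ and proves Theorem \ref{t4.2}. Section \ref{s5} studies $\de_s$ and completes the proof of Theorem \ref{t1.3}.

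As to notation, inner products are linear in the second argument, and $(\cdot,\cdot)_I$ is the inner product with integration over $I$ only. We write $[f]_c^d=f(d)-f(c)$. The upper and lower halves of $u\in\bbC^{2m}$ are $u^{(1)}$ and $u^{(2)}$. For a Hermitian form $\fq$ we put $\fq[u]=\fq(u,u)$, and $\ind(\fq;\cX)$ is the supremum of the dimensions of the subspaces of $\cX$ on which $\fq$ is negative definite. The letter $t$ denotes the variable of a polynomial.

\section{Basic Facts on Hamiltonian Systems and Their Powers}\label{s2}

General background on the linear relations associated with \eqref{1.1} can be found in \cite{LM03}. We include short proofs of what we use.

\begin{hypothesis}\label{h2.1}
Let $A,B\in L^1_\loc((a,b))^{2m\times2m}$ satisfy $A\ge0$ and $B=B^*$ a.e. Assume Atkinson's condition: a solution $\psi$ of \eqref{1.1} with $A\psi=0$ a.e.\ on an interval of positive length vanishes identically.
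\end{hypothesis}

Let $\cH=L^2_A((a,b))$ be the Hilbert space of equivalence classes of $\bbC^{2m}$-valued functions, with $(f,g)=\int_a^bf^*Ag\,dx$. We write $\tau u=f$ if $u$ is locally absolutely continuous, $f\in L^2_{A,\loc}$, and $Ju'-Bu=Af$. By Atkinson's condition, the function $u$ is determined on any interval by the classes of $u$ and $\tau u$ there. Lagrange's identity reads
\begin{equation}\label{2.1}
[v^*Ju]_c^d=(v,\tau u)_I-(\tau v,u)_I,\qquad I=[c,d]\subset(a,b).
\end{equation}
Let $\fD_{\max}$ be the space of functions $u$ with $u,\tau u\in\cH$.

\begin{hypothesis}\label{h2.2}
Assume Hypothesis \ref{h2.1}. Let $\fD\subseteq\fD_{\max}$ be such that $T=\{(u,\tau u):u\in\fD\}$ is a self-adjoint linear relation in $\cH$. A function is said to satisfy the boundary condition at $a$ $($at $b)$ if it agrees near $a$ $($near $b)$ with an element of $\fD$. Assume that the boundary conditions are separated: every $u\in\fD_{\max}$ that satisfies both of them belongs to $\fD$.
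\end{hypothesis}

This covers the realizations considered in \cite{GZ17}. The endpoint $a$ is \emph{regular} if it is finite and $A,B$ are integrable near it. An endpoint is in the \emph{limit point case} if, for every nonreal $z$, the solutions of \eqref{1.1} that are in $L^2_A$ near it form a space of dimension $m$.

Put $\cH_\infty=\{f:(0,f)\in T\}$. Then $T$ is the orthogonal sum of $\{0\}\times\cH_\infty$ and a self-adjoint operator $T_\op$ in $\cH_\infty^\perp$. The spectrum, essential spectrum, and spectral measure $E$ of $T$ are those of $T_\op$, with $E=0$ on $\cH_\infty$. The component of $u$ in $\cH_\infty$ is denoted by $u_\infty$. If $A>0$ a.e., and in the Sturm--Liouville case, $\cH_\infty=\{0\}$ and $T$ is an operator.

\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.2}. Let $I=[c,d]\subset(a,b)$, $c<d$, and $z\in\bbC$.

$(i)$ The values $u(c),u(d)$ of a function with $\tau u\in L^2_A(I)$ can be prescribed arbitrarily, and they depend continuously on $(u,\tau u)\in L^2_A(I)^2$. The functions $(\tau-z)u$ with $u(c)=u(d)=0$ form the orthogonal complement in $L^2_A(I)$ of the solutions of $\tau\psi=\ol z\psi$.

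$(ii)$ If $u,v$ satisfy the boundary condition at an endpoint, then $v^*Ju\to0$ at that endpoint.

$(iii)$ If $a$ is regular, the boundary condition at $a$ has the form $u(a)\in\ell$, where $\ell\subset\bbC^{2m}$ has dimension $m$.
\end{lemma}

\begin{proof}
If $(\tau-z)u=g$ and $\tau\psi=\ol z\psi$, then \eqref{2.1} gives
\begin{equation}\label{2.2}
[\psi^*Ju]_c^d=(\psi,g)_I .
\end{equation}
By Atkinson's condition, every antilinear functional of $\psi$ is of the form $(\psi,g)_I$. This proves the first and last assertions of $(i)$. The continuity follows from \eqref{2.1} with $v(c),v(d)$ suitably prescribed.

For $(ii)$, use $(i)$ to replace $u$ by an element of $\fD$ that vanishes near the other endpoint, and apply \eqref{2.1} and the symmetry of $T$. For $(iii)$, let $\ell=\{u(a):u\in\fD\}$, so that $\ell\subseteq(J\ell)^\perp$ by $(ii)$. If $u\in\fD_{\max}$ vanishes near $b$ and $u(a)\in(J\ell)^\perp$, then $(u,\tau u)\in T^*=T$. Hence $\ell=(J\ell)^\perp$, and $(iii)$ follows.
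\end{proof}

For a finite or infinite sequence $u=(u_0,u_1,\dots)$ and a polynomial $r=\sum_jr_jt^j$ we write
\[
u[r]=\sum_jr_ju_j,\qquad ru=(u[r],u[tr],u[t^2r],\dots),
\]
as far as the terms are defined. For a monic polynomial $q$ of degree $l$, let $\cS(q)$ be the space of infinite sequences $w$ of locally absolutely continuous functions on $(a,b)$ such that $\tau w_j=w_{j+1}$ for all $j$ and $qw=0$ pointwise. This is the solution space of $q(\tau)w_0=0$. The vector $(w_0,\dots,w_{l-1})$ solves a linear first-order system, and every solution of that system extends to an element of $\cS(q)$ by the recursion $qw=0$. Hence, for every $x$, the map
\begin{equation}\label{2.3}
\cS(q)\ni w\mapsto(w_0(x),\dots,w_{l-1}(x))\in\bbC^{2ml}
\end{equation}
is bijective. If $q$ has simple roots $z_1,\dots,z_l$, then $\cS(q)$ consists of the sequences $w_j=\sum_\nu z_\nu^j\psi_\nu$ with $\tau\psi_\nu=z_\nu\psi_\nu$. Let $\cS_-(q)$, respectively $\cS_+(q)$, be the subspace on which all $w_j$ satisfy the boundary condition at $a$, respectively $b$.

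\begin{lemma}\label{l2.4}
Assume Hypothesis \ref{h2.2}. If $q$ has no root in $\si_\ess(T)$, then $\dim\cS_\pm(q)=m\deg q$. If $a$ is regular, then $\dim\cS_-(q)=m\deg q$ for every $q$.
\end{lemma}

\begin{proof}
The second assertion follows from Lemma \ref{l2.3}\,$(iii)$ and \eqref{2.3} with $x=a$.

Let $z\notin\si_\ess(T)$, and identify $L_\pm=\cS_\pm(t-z)$ with spaces of solutions of \eqref{1.1}. For $\psi\in L_+$ one has $i\psi(c)^*J\psi(c)=2\Im(z)\|\psi\|^2_{(c,b)}$. Since $iJ$ has signature $(m,m)$, this gives $\dim L_+\le m$. Likewise $\dim L_-\le m$. Put $e=\dim(L_-\cap L_+)=\dim\ker(T-z)=\dim\ker(T-\ol z)$. If $g$ is supported in $I=[c,d]$ and orthogonal to $\ker(T-\ol z)$, there is $u\in\fD$ with $(\tau-z)u=g$. It equals some $\psi_-\in L_-$ to the left of $I$ and some $\psi_+\in L_+$ to the right. By \eqref{2.2}, $\psi^*J(\psi_+-\psi_-)=(\psi,g)_I$ whenever $\tau\psi=\ol z\psi$. As $g$ varies, these functionals of $\psi$ fill a space of dimension $2m-e$. Thus $\dim(L_-+L_+)\ge2m-e$, and $\dim L_\pm=m$.

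The map $w\mapsto(t-z)w$ from $\cS_+((t-z)q)$ to $\cS_+(q)$ has kernel $L_+$, so by induction it suffices to show that it is onto. Given $v\in\cS_+(q)$, choose $g\in\cH$ equal to $v_0$ near $b$, and change it on $I$ so that $g\perp\ker(T-\ol z)$. Solve $(\tau-z)u=g$ with $u\in\fD$. Let $w_0$ be the solution of $(\tau-z)w_0=v_0$ that equals $u$ near $b$, and put $w_{j+1}=zw_j+v_j$. Then $w$ is a preimage of $v$. The endpoint $a$ is treated in the same way.
\end{proof}

For $s\in\bbN_0$ introduce the Hilbert space
\begin{equation}\label{2.4}
\cH^s=\dom(|T_\op|^{s/2})\oplus\cH_\infty,\qquad
\|u\|_s^2=\int(1+t^2)^{s/2}\,d\|E(t)u\|^2+\|u_\infty\|^2 .
\end{equation}
For monic $q$ put $q(T)=q(T_\op)\oplus I$. This is a bounded map from $\cH^{s+2\deg q}$ to $\cH^s$. Its range has finite codimension if $q$ has no root in $\si_\ess(T)$, and it is bijective if $q$ has no root in $\si(T)$.

Let $\cD_l\subseteq\cH^{l+1}$ be the space of \emph{chains} $u=(u_0,\dots,u_l)$ with $u_j\in\fD$ and $\tau u_j=u_{j+1}$ for $j<l$. Thus $\cD_0=\cH^0$. For $l\ge1$ one has $u_j=T_\op^ju_0$ for $j<l$, and $u_l=T_\op^lu_0+u_\infty$ with arbitrary $u_\infty\in\cH_\infty$. We identify $u$ with $u_0+u_\infty$. Then $\cD_l=\cH^{2l}$ with equivalent norms, and $q(T)u$ is the chain $qu$. For $u\in\cD_l$ and monic $q$ of degree at most $l$,
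\begin{equation}\label{2.5}
qu=0\text{ near }b\iff u\text{ agrees near $b$ with an element of }\cS_+(q),
\end{equation}
and likewise at $a$. Indeed, if $qu=0$ near $b$, the first $\deg q$ entries of $u$ solve the first-order system for $\cS(q)$ there, and the other entries obey the same recursion.

Finally, we define
\begin{equation}\label{2.6}
\cC_s=\{u\in\cD_{\lceil s/2\rceil}:u=0\text{ near }b\},\qquad
\cZ_s=\cH^s\ominus\cC_s,\qquad\de_s=\dim\cZ_s .
\end{equation}
Odd $s$ will occur only in the Sturm--Liouville case. With $l=\lceil s/2\rceil$ and $q=(t-i)^l$, the space $q(T)^{-1}\cC_0$ is dense in $\cD_l$ and hence in $\cH^s$. By \eqref{2.5} and Lemma \ref{l2.4}, $\cC_s$ has codimension at most $ml$ in it. Therefore
\begin{equation}\label{2.7}
\de_s\le m\lceil s/2\rceil,\quad\text{and in particular }\de_0=0 .
\end{equation}

We close this section with an elementary approximation lemma.

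\begin{lemma}\label{l2.5}
Let $X,Y$ be Hilbert spaces and $\cV\subseteq Y$ a linear subspace.

$(i)$ If $G:Y\to\bbC^d$ is bounded and linear, then every $u\in\ol\cV$ is a limit of vectors $v\in\cV$ with $Gv=Gu$.

$(ii)$ If $F:X\to Y$ is bounded and linear, with range of finite codimension, then $\ol{F^{-1}\cV}=F^{-1}\ol\cV$.
\end{lemma}

\begin{proof}
Since $G\cV$ is closed, it contains $Gu$. Correcting an approximating sequence by means of a linear right inverse $G\cV\to\cV$ proves $(i)$. In $(ii)$ the range of $F$ is closed. By $(i)$, $\cV\cap\ran F$ is dense in $\ol\cV\cap\ran F$, and $F$ has a bounded right inverse on its range.
\end{proof}

\section{The Count on a Compact Subinterval}\label{s3}

In this section we express the number of zeros of $\cW$ as the index of a quadratic form.

\begin{hypothesis}\label{h3.1}
Assume Hypothesis \ref{h2.2}. Let $q_-,q_+$ be coprime real monic polynomials of degrees $n_-\ge n_+\ge0$, and put
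\[
p=q_-q_+,\quad n=n_-+n_+\ge1,\quad s=n_--n_+,\quad k=\lceil n/2\rceil .
\]
Suppose that $q_+$ has no root in $\si_\ess(T)$. Unless $a$ is regular, suppose the same of $q_-$. If $n$ is odd, assume the Sturm--Liouville case \eqref{1.2}.
\end{hypothesis}

Put $\Lambda_\pm=\cS_\pm(q_\pm)$. As $q_-$ and $q_+$ are coprime, the sum $\Lambda=\Lambda_-\dotplus\Lambda_+\subset\cS(p)$ is direct, and $\dim\Lambda=nm$ by Lemma \ref{l2.4}. The \emph{jet} of a sequence $u$ at $x$ is
\begin{equation}\label{3.1}
\ga_xu=\text{the first $nm$ components of }(u_0(x),\dots,u_{k-1}(x)).
\end{equation}
Thus nothing is omitted for even $n$, and $u_{k-1}^{(2)}(x)$ is omitted for odd $n$. The \emph{Wronskian} of the pair $(q_-,q_+)$ is
\begin{equation}\label{3.2}
\cW(x)=\ga_x|_\Lambda:\Lambda\to\bbC^{nm}.
\end{equation}
If $p$ has simple roots, its matrix is \eqref{1.4}. Put $K(x)=\ker\cW(x)$ and $K(I)=\bigcap_{x\in I}K(x)$, and let $K(x-)=\bigcup_{c<x}K([c,x])$. We define
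\begin{equation}\label{3.3}
\mu(x)=\dim\frac{K(x)}{K(x-)+K([x,b))},\qquad N(\cW)=\sum_{x\in(a,b)}\mu(x).
\end{equation}
So a kernel vector that persists along an interval is counted once, and it is not counted if it persists up to an endpoint. This is a variant of the count of proper focal points of Kratz \cite{Kr03} and Wahrheit \cite{Wa07}.

\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h3.1}. If $n=2$, or $A>0$ a.e., or \eqref{1.2} holds, then $\mu(x)=\dim\ker\cW(x)$ for all $x$.
\end{lemma}

\begin{proof}
Let $w\in K(I)$, where $I$ has positive length. We show that $w=0$. In the last two cases, $Aw_j=0$ on $I$ implies $w_j=0$ on $I$, and then $Aw_{j+1}=0$ on $I$. Since $Aw_0=0$ on $I$, \eqref{2.3} gives $w=0$. If $p=(t-z_1)(t-z_2)$, then $w_0=0$ and $Aw_1=0$ on $I$. The function $w_1-z_1w_0$ solves \eqref{1.1} with $z=z_2$, so it vanishes by Atkinson's condition. Again $w=0$.
\end{proof}

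\begin{remark}\label{r3.3}
In general \eqref{3.3} cannot be replaced by \eqref{1.5}, even for the systems of \cite{GZ17}. Let $(a,b)=\bbR$, $m=2$, and $A=\diag(1,1,1,0)$. Let $B_{13}=B_{31}=B_{14}=B_{41}=1$, with all other entries of $B$ zero. Atkinson's condition holds. The characteristic exponents are $\pm1,\pm iz$, so both endpoints are in the limit point case. One solution is $e^x(1,1,0,-z)^\top$, which is affine in $z$. Hence $\det\cW\equiv0$ for $q_-=(t^2+1)(t^2+4)$ and $q_+=1$, although $p>0$ on $\bbR$.
\end{remark}

Write $p=\sum_jp_jt^j$ and $p_{[j]}=\sum_{l\ge0}p_{j+l}t^l$, so that $p_{[j]}=tp_{[j+1]}+p_j$. For $v,w\in\cS(p)$ define
\begin{gather}
\omega(v,w)=\sum_{j,l\ge0}p_{j+l+1}\,v_j(x)^*Jw_l(x)=\sum_{j=0}^{n-1}v_j(x)^*Jw[p_{[j+1]}](x),\label{3.4}\\
\be_xw=\text{the first $nm$ components of }\big(-Jw[p_{[1]}](x),\dots,-Jw[p_{[k]}](x)\big).\label{3.5}
\end{gather}

\begin{lemma}\label{l3.4}
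Assume Hypothesis \ref{h3.1}.

$(i)$ The form $\omega$ does not depend on $x$, and $w\in\cS(p)$ belongs to $\Lambda$ if and only if $\omega(v,w)=0$ for all $v\in\Lambda$.

$(ii)$ The map $(\ga_x,\be_x):\cS(p)\to\bbC^{2nm}$ is bijective. If $\ga_xw=0$, then $\omega(v,w)=-(\ga_xv)^*\be_xw$ for all $v\in\cS(p)$.
\end{lemma}

\begin{proof}
For every $2m\times2m$ matrix $M$, cancellation gives
\[
\sum_{j,l\ge0}p_{j+l+1}\big(v_j^*Mw_{l+1}-v_{j+1}^*Mw_l\big)=v_0^*Mw[p]-v[p]^*Mw_0=0 .
\]
With $M=A(x)$ this says that \eqref{3.4} has zero derivative. With $M=J$ it says that $\omega(tv,w)=\omega(v,tw)$. Hence $\omega(q_+v,w)=\omega(v,q_+w)=0$ for $w\in\Lambda_+$. Since $q_+$ maps $\Lambda_-$ onto itself, $\Lambda_-$ and $\Lambda_+$ are $\omega$-orthogonal. On each of $\Lambda_\pm$ the form vanishes by Lemma \ref{l2.3}\,$(ii)$. In the coordinates \eqref{2.3}, the matrix of $\omega$ has blocks $J$ on the antidiagonal and zeros below it. So $\omega$ is nondegenerate, and $(i)$ follows from $\dim\Lambda=\frac12\dim\cS(p)$.

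The polynomial $p_{[j+1]}$ is monic of degree $n-1-j$. Thus $(\ga_x,\be_x)$ arises from \eqref{2.3} by an invertible triangular substitution. If $\ga_xw=0$, the terms with $j\ge k$ in the last sum in \eqref{3.4} vanish. For odd $n$, the upper half of $w[p_{[k]}](x)$ vanishes as well. What remains is $-(\ga_xv)^*\be_xw$.
\end{proof}

Next we describe the functions on which the form of $p(\tau)$ is defined locally. For even $n$, a \emph{weak chain} on an interval is a sequence $u=(u_0,\dots,u_k)$ with $\tau u_j=u_{j+1}$ for $j<k$, and we put $u^\sharp=u_k\in L^2_{A,\loc}$. For odd $n$ it is a sequence $u=(u_0,\dots,u_{k-1})$ with $\tau u_j=u_{j+1}$ for $j<k-1$ and $u_{k-1}=(f,Pf')^\top$, where $f$ is locally absolutely continuous and $u^\sharp:=Pf'\in L^2_{P^{-1},\loc}$. Norms and inner products of $u^\sharp$ refer to these weights. Elements of $\cS(p)$ and of $\cD_k$ are regarded as weak chains by truncation.

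In both cases the jet $\ga u:x\mapsto\ga_xu$ solves a linear first-order system with locally integrable coefficients. Its inhomogeneous term is $J^{-1}Au^\sharp$, respectively $P^{-1}u^\sharp$, in the last block. Consequently, weak chains on adjacent intervals can be glued when their jets match. A weak chain on a compact interval $I$ is determined by $u^\sharp$ and its jet at one point, and these data are arbitrary. They make the weak chains on $I$ a Hilbert space $\cY_I$. By the Arzel\`a--Ascoli theorem, $u\mapsto\ga u$ is compact from $\cY_I$ to $C(I)^{nm}$.

On $\cY_I$ we define
\begin{equation}\label{3.6}
\fq_I(v,u)=\ft_I\big(v_{k-1},u[p_{[k]}]\big)+\sum_{j=0}^{k-1}p_j(v_j,u_0)_I,
\end{equation}
where
\[
\ft_I(f,g)=\begin{cases}(\tau f,g)_I,&n\text{ even},\\[1mm]
\int_I\big(f^{(2)*}P^{-1}g^{(2)}+f^{(1)*}Vg^{(1)}\big)\,dx,&n\text{ odd}.\end{cases}
\]
Since $p$ is monic, the Cauchy--Schwarz and Gronwall inequalities give constants $\ve_I$, tending to zero as $I$ shrinks to a point of $(a,b)$, such that
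\begin{gather}
|\fq_I(v,u)-(v^\sharp,u^\sharp)_I|\le\ve_I\big(\|v^\sharp\|_I+\|\ga v\|_{C(I)}\big)\|\ga u\|_{C(I)},\label{3.7}\\
\|\ga u\|_{C(I)}\le\ve_I\|u^\sharp\|_I\quad\text{if $\ga u$ vanishes somewhere in $I$.}\label{3.8}
\end{gather}
We also have Green's formula
\begin{equation}\label{3.9}
\fq_{[c,d]}(v,w)=(\ga_dv)^*\be_dw-(\ga_cv)^*\be_cw,\qquad v\in\cY_{[c,d]},\ w\in\cS(p).
\end{equation}
Indeed, by \eqref{2.1}, for $0\le j<k$ and $I=[c,d]$,
\[
(v_{j+1},w[p_{[j+1]}])_I+p_j(v_j,w_0)_I=(v_j,w[p_{[j]}])_I-\big[v_j^*Jw[p_{[j+1]}]\big]_c^d .
\]
For odd $n$ and $j=k-1$, the first term is to be replaced by $\ft_I(v_{k-1},w[p_{[k]}])$, and integration by parts gives the boundary term $+\big[v_{k-1}^{(1)*}w[p_{[k]}]^{(2)}\big]_c^d$ instead. Summing over $j$ and using $w[p]=0$ proves \eqref{3.9}.

We can now introduce the trial spaces. For $a<x\le y<b$, let $\cX_{x,y}$ be the space of triples $\bu=(u^-,u,u^+)$, where $u^\pm\in\Lambda_\pm$ and $u$ is a weak chain on $(a,b)$ with
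\[
\ga u=\ga u^-\text{ on }(a,x],\qquad\ga u=\ga u^+\text{ on }[y,b).
\]
These spaces increase with the interval $[x,y]$. For $x<y$ we regard $\cX_{x,y}$ as the closed subspace of $\Lambda_-\oplus\cY_{[x,y]}\oplus\Lambda_+$ defined by the matching conditions
\begin{equation}\label{3.10}
\ga_x(u-u^-)=0,\qquad\ga_y(u-u^+)=0 .
\end{equation}
On $\cX_{x,y}$ we put
\begin{equation}\label{3.11}
\fq(\bv,\bu)=(\ga_xv^-)^*\be_xu^-+\fq_{[x,y]}(v,u)-(\ga_yv^+)^*\be_yu^+ .
\end{equation}
By \eqref{3.9}, this value does not change when $[x,y]$ is enlarged. We compare $\fq$ with the bounded Hermitian form
\begin{equation}\label{3.12}
\fp(v,u)=\int p(t)\,d(v,E(t)u)+(v_\infty,u_\infty),\qquad u,v\in\cH^n .
\end{equation}

\begin{lemma}\label{l3.5}
Assume Hypothesis \ref{h3.1}, and let $x<y$. The triples with $u\in\cD_k$ are dense in $\cX_{x,y}$, and on them $\fq(\bv,\bu)=\fp(v,u)$. The form $\fq$ is Hermitian and is represented in $\cX_{x,y}$ by the identity plus a compact operator.
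\end{lemma}

\begin{proof}
For even $n$, every triple has $u\in\cD_k$. Let $n$ be odd and $I=[x,y]$. Consider the functions $h=(f,Pf')^\top$ with $Pf'\in L^2_{P^{-1}}(I)$ and $f(x)=f(y)=0$, normed by $\|Pf'\|_I$. The potential term in $\ft_I$ is compact and $R>0$, so $\ft_I+C(\cdot,\cdot)_I$ is an equivalent inner product for large $C$. The functions $g$ with $\tau g\in L^2_A(I)$ and $g(x)=g(y)=0$ are dense in this space. Indeed, if $h$ is orthogonal to all of them, then $(h,(\tau+C)g)_I=0$. So $\tau h=-Ch$ by Lemma \ref{l2.3}\,$(i)$, and $\ft_I[h]+C\|h\|_I^2=0$.

Combining this with Lemma \ref{l2.3}\,$(i)$, we can approximate the last entry $u_{k-1}$ of any weak chain on $I$ by functions $g$ with $\tau g\in L^2_A(I)$ and with prescribed values of $g^{(2)}(x)$ and $g^{(2)}(y)$. Hence the triples for which $\tau u_{k-1}\in L^2_A(I)$ and $u_{k-1}^{(2)}$ matches the corresponding entry of $u^-$ at $x$ and of $u^+$ at $y$ are dense in $\Lambda_-\oplus\cY_I\oplus\Lambda_+$. By Lemma \ref{l2.5}\,$(i)$, those that also satisfy \eqref{3.10} are dense in $\cX_{x,y}$. They have $u\in\cD_k$.

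If $u,v\in\cD_k$, then, after an integration by parts when $n$ is odd,
\[
\fq(\bv,\bu)=(v_k,u[p_{[k]}])_{[x,y]}+\sum_{j<k}p_j(v_j,u_0)_{[x,y]}+\sum_{j<k}\big[v_j^*Ju[p_{[j+1]}]\big]_x^y .
\]
Let $x\downarrow a$ and $y\uparrow b$. The last sum tends to zero by Lemma \ref{l2.3}\,$(ii)$, and the rest tends to $\fp(v,u)$. The final assertion now follows from \eqref{3.7} and the compactness of $u\mapsto\ga u$.
\end{proof}

Put $\cK_c=\cX_{c,c}$. The map $\bu\mapsto u^+-u^-$ is an isomorphism of $\cK_c$ onto $K(c)$. For $c\le d$ it takes $\cK_c\cap\cK_d$ onto $K([c,d])$.

\begin{lemma}\label{l3.6}
Assume Hypothesis \ref{h3.1}. Then $\fq(\cK_d,\cK_c)=0$ for all $c,d\in(a,b)$, and the null space of $\fq$ on $\cX_{x,y}$ is $\cK_x+\cK_y$.
\end{lemma}

\begin{proof}
If $\bu\in\cK_c$, then \eqref{3.9} gives $\fq(\bv,\bu)=-(\ga_cv)^*\be_c(u^+-u^-)$ for every triple $\bv$. If $\ga_cv$ equals $\ga_cv^-$ or $\ga_cv^+$, this is $\omega(v^\pm,u^+-u^-)=0$ by Lemma \ref{l3.4}. This proves the first assertion, and shows that $\cK_x+\cK_y$ lies in the null space.

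Conversely, let $x<y$ and let $\bu$ be in the null space. As a function of $\bv$, the right-hand side of \eqref{3.11} is an antilinear functional on $\Lambda_-\oplus\cY_{[x,y]}\oplus\Lambda_+$ that vanishes under the conditions \eqref{3.10}. It therefore equals
\[
(\ga_yv-\ga_yv^+)^*\eta_+-(\ga_xv-\ga_xv^-)^*\eta_-
\]
for some $\eta_\pm\in\bbC^{nm}$. That is, for all $v\in\cY_{[x,y]}$ and $v^\pm\in\Lambda_\pm$,
\begin{gather}
\fq_{[x,y]}(v,u)=(\ga_yv)^*\eta_+-(\ga_xv)^*\eta_-,\label{3.13}\\
(\ga_xv^-)^*(\be_xu^--\eta_-)=0,\qquad(\ga_yv^+)^*(\be_yu^+-\eta_+)=0 .\label{3.14}
\end{gather}
Choose $w\in\cS(p)$ with $\ga_yw=\ga_yu$ and $\be_yw=\eta_+$, and put $h=u-w$. By \eqref{3.9} and \eqref{3.13},
\begin{equation}\label{3.15}
\fq_{[x,y]}(v,h)=(\ga_xv)^*(\be_xw-\eta_-),\qquad v\in\cY_{[x,y]}.
\end{equation}
Let $d\in[x,y]$ be minimal such that $\ga h=0$ on $[d,y]$, and suppose $d>x$. For $I=[c,d]\subset[x,d]$, take $v$ with $\ga_xv=0$ and $v^\sharp=\chi_Ih^\sharp$. Then \eqref{3.15} says $\fq_I(v,h)=0$, and \eqref{3.7}, \eqref{3.8} give
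\[
\|h^\sharp\|_I^2\le\ve_I^2(1+\ve_I)\|h^\sharp\|_I^2 .
\]
For $c$ close to $d$ this forces $\ga h=0$ on $I$, a contradiction. Hence $u=w$ on $[x,y]$, and \eqref{3.15} gives $\eta_-=\be_xw$.

Now \eqref{3.14} and Lemma \ref{l3.4}\,$(ii)$ yield $\omega(v^\pm,u^\pm-w)=0$ for all $v^\pm\in\Lambda_\pm$. By Lemma \ref{l3.4}\,$(i)$, $w\in\Lambda$. Thus $w-u^-\in K(x)$ and $u^+-w\in K(y)$, and $\bu$ is the sum of the corresponding elements of $\cK_x$ and $\cK_y$.
\end{proof}

Let $\cX^\circ$ be the space of all $u\in\cD_k$ that agree near $a$ with an element of $\Lambda_-$ and near $b$ with an element of $\Lambda_+$. The preceding lemmas lead to the main result of this section.

\begin{theorem}\label{t3.7}
Assume Hypothesis \ref{h3.1}. Then $K(c)$ is locally constant outside a set without accumulation points in $(a,b)$, and for $a<x<y<b$,
\begin{equation}\label{3.16}
\ind(\fq;\cX_{x,y})=\sum_{c\in(x,y)}\dim\frac{K(c)}{K(c-)+K([c,y])}<\infty .
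\end{equation}
Moreover, $N(\cW)=\ind(\fp;\cX^\circ)$.
\end{theorem}

\begin{proof}
By Lemma \ref{l3.6}, $\fq$ vanishes on the span $\cN$ of the spaces $\cK_c$, $c\in[x,y]$. By Lemma \ref{l3.5}, $\cN$ has finite dimension. Now $\cK_c$ is the intersection of $\cN\cap\cX_{x,c}$ and $\cN\cap\cX_{c,y}$, and these subspaces of $\cN$ are monotone in $c$. So $\cK_c$, and with it $K(c)$, is locally constant on $[x,y]$ outside a finite set. Let $\cK_{c-}$ be its value immediately to the left of $c$. By continuity of jets, $\cK_{c-}\subseteq\cK_c$, and $\cK_{c-}$ corresponds to $K(c-)$.

Let $I+C$, with $C$ compact, represent $\fq$ in $\cX_{x,y}$. For $c\in[x,y]$ let $\Pi_c$ be the orthogonal projection onto $\cX_{c,y}$. We claim that $\Pi_c$ is strongly continuous. Clearly $\bigcap_{c'<c}\cX_{c',y}=\cX_{c,y}$. If $c<y$ and $\bu\in\cX_{c,y}$, then $u-u^-$ is determined on $[c,y]$ by $(u-u^-)^\sharp$. By Lemma \ref{l2.5}\,$(i)$, the latter can be approximated by functions that vanish near $c$ and produce the same jet at $y$. So $\bigcup_{c'>c}\cX_{c',y}$ is dense in $\cX_{c,y}$, which proves the claim.

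It follows that $I+\Pi_cC\Pi_c$ is norm continuous. Let $e_1(c)\le e_2(c)\le\cdots$ be its eigenvalues below $1$, continued by $1$'s if there are finitely many. They are continuous, and nondecreasing in $c$ by the min-max principle. Also $e_j(y)\ge0$, since $\fq=0$ on $\cK_y$. Thus, for each $j$ with $e_j(x)<0$, the function $e_j$ has a first zero $c\in(x,y]$. The number of indices $j$ with a given first zero $c$ is the nullity at $c$ minus the nullity immediately to the left of $c$. By Lemma \ref{l3.6}, this is
\[
\dim\frac{\cK_c+\cK_y}{\cK_{c-}+\cK_y}=\dim\frac{\cK_c}{\cK_{c-}+(\cK_c\cap\cK_y)}=\dim\frac{K(c)}{K(c-)+K([c,y])},
\]
which is zero for $c=y$. This proves \eqref{3.16}.

Finally, let $x\downarrow a$ and $y\uparrow b$. The right-hand side of \eqref{3.16} increases to $N(\cW)$. By Lemma \ref{l3.5}, the left-hand side increases to $\ind(\fp;\cX^\circ)$.
\end{proof}

The piecewise constancy of $K(c)$ is the counterpart of a theorem of Kratz \cite{Kr03} on conjoined bases.

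\section{The Count on the Full Interval $(a,b)$}\label{s4}

It remains to determine how much of $\cH^n$ the trial functions fill.

\begin{lemma}\label{l4.1}
Assume Hypothesis \ref{h3.1}. The closure of $\cX^\circ$ in $\cH^n$ is
\[
\cM=\{u\in\cH^n:q_+(T)u\in\ol{\cC_s}\},
\]
where $\ol{\cC_s}$ is the closure in $\cH^s$. In particular, it has codimension at most $\de_s$.
\end{lemma}

\begin{proof}
Let $\cX^a$, respectively $\cX^b$, consist of the chains in $\cD_k$ that agree near $a$ with an element of $\Lambda_-$, respectively near $b$ with an element of $\Lambda_+$. Thus $\cX^\circ=\cX^a\cap\cX^b$. Fix $c\in(a,b)$.

First we show that $\cX^a$ is dense in $\cD_k$. Since $n_-\ge k$, the polynomial $q_-$ has a monic divisor $q$ of degree $k$, possibly with complex coefficients. The bounded map
\[
\cD_k\ni u\mapsto u[q]\big|_{(a,c)}\in L^2_A((a,c))
\]
has range of finite codimension. This is clear if $q$ has no root in $\si_\ess(T)$. If $a$ is regular, solve $u[q]=g$ on $(a,c)$ with $u_j(a)=0$ for $j<k$. Under finitely many linear conditions on $g$ one also has $u_j(c)=0$ for $j<k$, and then the extension of $u$ by zero lies in $\cD_k$. By Lemma \ref{l2.5}\,$(ii)$, the chains with $u[q]=0$ near $a$ are dense in $\cD_k$. They belong to $\cX^a$ by \eqref{2.5}.

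Next let $u\in\cX^b$. By Lemma \ref{l2.5}\,$(i)$, $u$ is a limit in $\cD_k$ of chains $v\in\cX^a$ with $v_j(c)=u_j(c)$ for $j<k$. The chain that equals $v$ on $(a,c)$ and $u$ on $(c,b)$ belongs to $\cX^\circ$, and in $\cH^{k+1}$ it is at least as close to $u$ as $v$ is. Hence $\cX^\circ$ and $\cX^b$ have the same closure in $\cD_k$, and therefore in $\cH^n$.

Finally, $k-n_+=\lceil s/2\rceil$. So by \eqref{2.5}, $\cX^b$ is the preimage of $\cC_s$ under $q_+(T):\cH^n\to\cH^s$. Lemma \ref{l2.5}\,$(ii)$ shows that its closure is $\cM$.
\end{proof}

Together with Theorem \ref{t3.7}, this gives our principal result.

\begin{theorem}\label{t4.2}
Assume Hypothesis \ref{h3.1}, and let $\Omega=\{t\in\bbR:p(t)<0\}$. Then
\begin{equation}\label{4.1}
N(\cW)\le\dim\ran E(\Omega)\le N(\cW)+\de_s .
\end{equation}
In particular, $\dim\ran E(\Omega)=N(\cW)$ if $n_-=n_+$. If $p$ has no root in $\si(T)$, then
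\begin{equation}\label{4.2}
\dim\ran E(\Omega)=N(\cW)+\kappa,
\end{equation}
where $\kappa$ is the number of nonpositive eigenvalues of the form
\begin{equation}\label{4.3}
\fg[h]=\int\frac{q_+(t)}{q_-(t)}\,(1+t^2)^s\,d\|E(t)h\|^2+\|h_\infty\|^2
\end{equation}
on the $\de_s$-dimensional space $\cZ_s$.
\end{theorem}

\begin{proof}
By Theorem \ref{t3.7}, Lemma \ref{l4.1}, and the continuity of $\fp$, one has $N(\cW)=\ind(\fp;\cM)$. By the spectral theorem, $\ind(\fp;\cH^n)=\dim\ran E(\Omega)$. Since $\cM$ has codimension at most $\de_s$, \eqref{4.1} follows.

Suppose that $p$ has no root in $\si(T)$. The substitution $v=q_+(T)u$ maps $\cH^n$ onto $\cH^s$ and $\cM$ onto $\ol{\cC_s}$. It turns $\fp[u]$ into $(v,Fv)_s$, where
\[
F=f(T_\op)\oplus I,\qquad f(t)=\frac{q_-(t)}{q_+(t)}(1+t^2)^{-s/2}.
\]
The operator $F$ is bounded, self-adjoint, and boundedly invertible in $\cH^s$, and $\fg[h]=(h,F^{-1}h)_s$. Now \eqref{4.2} is the standard index formula for a restricted form (cf.\ \cite{Ma85}), which can be seen as follows. On $\cH^s\oplus\cZ_s$ consider
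\[
(v,Fv)_s+2\Re(v,h)_s=\big(v+F^{-1}h,F(v+F^{-1}h)\big)_s-\fg[h].
\]
The right-hand side shows that this form has index $\dim\ran E(\Omega)+\de_s-\kappa$. Write $v=v'+h'$ with $v'\in\ol{\cC_s}$ and $h'\in\cZ_s$, and let $\Pi$ be the orthogonal projection onto $\cZ_s$. The left-hand side becomes
\[
(v',Fv')_s+2\Re\big(h',\,h+\Pi Fv'+\tfrac12\Pi Fh'\big)_s,
\]
so the index also equals $N(\cW)+\de_s$.
\end{proof}

Nonreal energies can be used to remove both the error term and all conditions on the real energies.

\begin{corollary}\label{c4.3}
Assume Hypothesis \ref{h2.1}. Let $T$ be any self-adjoint relation of the form $\{(u,\tau u):u\in\fD\}$ with $\fD\subseteq\fD_{\max}$, and let $q_-$ be any nonconstant real monic polynomial of even degree. Choose a real monic $q_+$ of the same degree, coprime to $q_-$ and without real roots. Then
\begin{equation}\label{4.4}
\dim\ran E(\{q_-<0\})=N(\cW).
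\end{equation}
Here $\cW$ is the Wronskian \eqref{3.2} if $a$ is regular and the boundary conditions are separated. Otherwise it is the Wronskian of the $4m\times4m$ system obtained by folding $(a,b)$ at an interior point, as described in the proof.
\end{corollary}

\begin{proof}
In the first case, apply Theorem \ref{t4.2} with $s=0$ and note that $q_+>0$ on $\bbR$. In general, fix $c\in(a,b)$ and diffeomorphisms $\phi_+:[0,1)\to[c,b)$ and $\phi_-:[0,1)\to(a,c]$. Let $U=\diag(I_m,-I_m)$, so that $UJU=-J$. The map $u\mapsto(u\circ\phi_+,Uu\circ\phi_-)$ turns \eqref{1.1} into the direct sum of two systems on $(0,1)$. Their weights are $\phi_+'A\circ\phi_+$ and $|\phi_-'|U(A\circ\phi_-)U$, and $B$ transforms in the same way. After a permutation of coordinates, the direct sum satisfies Hypothesis \ref{h2.1} and is regular at $0$, and the map is unitary. The image of $T$ has separated boundary conditions. Indeed, the condition at $0$ is continuity at $c$, and $\fD$ contains every compactly supported element of $\fD_{\max}$ because $T=T^*$. So the first case applies.
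\end{proof}

\begin{remark}\label{r4.4}
Let $q_-$ and $q_+$ have simple real roots $\mu_1,\dots,\mu_k$ and $\la_1,\dots,\la_k$. Then
\begin{equation}\label{4.5}
\dim\ker\cW(x)=\dim\ker\bigg(\frac{\Psi_+(\la_j,x)^*J\Psi_-(\mu_l,x)}{\mu_l-\la_j}\bigg)_{j,l=1}^k .
\end{equation}
Indeed, $\ga_x$ is injective on $\Lambda_+$. Let $w\in\Lambda_-$ be given by $w_j=\sum_l\mu_l^j\Psi_-(\mu_l,\cdot)c_l$. By Lagrange interpolation, $\ga_xw\in\ga_x\Lambda_+$ if and only if, for each $j$, the vector $w[q_+/(t-\la_j)](x)$ lies in $\ran\Psi_+(\la_j,x)=\ker(\Psi_+(\la_j,x)^*J)$. This says that $(q_+(\mu_l)c_l)_l$ lies in the kernel on the right of \eqref{4.5}. For $k=1$, Theorem \ref{t4.2} and Lemma \ref{l3.2} therefore give Theorem \ref{t1.1}. For $k>1$ the zeros depend on all $k^2$ two-energy Wronskians together.
\end{remark}

\section{The Defect Numbers $\de_s$}\label{s5}

We first give conditions under which the error term in \eqref{4.1} is absent. Part $(ii)$ uses the finite propagation speed method of Chernoff \cite{Ch73}.

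\begin{theorem}\label{t5.1}
Assume Hypothesis \ref{h2.2}.

$(i)$ If $b$ is in the limit point case, then $\de_s=0$ for $s\le2$.

$(ii)$ Let $b=\infty$. In the Dirac case, and in the Schr\"odinger case with $T$ bounded from below, $\de_s=0$ for all $s$.
\end{theorem}

\begin{proof}
$(i)$ Let $g\in\cH$ be orthogonal to $(T-i)\cC_2$. By Lemma \ref{l2.3}\,$(i)$, $g$ is a solution of $\tau g=-ig$. By \eqref{2.1}, $g^*Ju\to0$ at $a$ for every $u\in\fD$ that vanishes near $b$, and hence for every $u\in\fD$. By Lemma \ref{l2.4} and the limit point assumption, $g$ satisfies the boundary condition at $b$, so $g^*Ju\to0$ at $b$ as well. Thus $(g,-ig)\in T^*=T$, and $g=0$. This proves $\de_2=0$. Since $\cC_1=\cC_2$ and $\cH^2$ is dense in $\cH^1$, also $\de_1=0$.

$(ii)$ In the Schr\"odinger case we may assume $T\ge0$. Put $G(\theta)=e^{i\theta T}$ in the Dirac case and $G(\theta)=\cos(\theta T^{1/2})$ in the Schr\"odinger case. Let $f,g$ be unit vectors supported in $(a,c]$ and $[c+\rho,\infty)$, respectively. We claim that
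\begin{equation}\label{5.1}
(g,G(\theta)f)=0,\qquad|\theta|<\rho .
\end{equation}
For $M>0$, choose a smooth real function $\varphi$ equal to $0$ on $(a,c]$ and to $M\rho$ on $[c+\rho,\infty)$, with $\|\varphi'\|_\infty$ arbitrarily close to $M$. Multiplication by $e^{\pm\varphi}$ preserves $\dom(T)$, since the boundary conditions are separated.

In the Dirac case $e^\varphi Te^{-\varphi}=T-\varphi'J$. Hence $|(g,G(\theta)f)|\le e^{M(|\theta|-\rho)}$, and we let $M\to\infty$. In the Schr\"odinger case $\Re(u,e^\varphi Te^{-\varphi}u)\ge-\|\varphi'\|_\infty^2\|u\|^2$ for $u\in\dom(T)$. Hence $|(g,e^{-\theta T}f)|\le e^{\theta M^2-M\rho}$ for $\theta>0$. Following Sikora \cite{Si04}, we take $\theta=1/(4\zeta)$ and $M=2\rho\zeta$ to obtain
\[
\bigg|\int_0^\infty e^{-\zeta r}\,(g,G(r^{1/2})f)\,\frac{dr}{r^{1/2}}\bigg|
=(\pi/\zeta)^{1/2}\big|(g,e^{-T/(4\zeta)}f)\big|\le(\pi/\zeta)^{1/2}e^{-\rho^2\zeta}.
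\]
A function whose Laplace transform is $O(e^{-\rho^2\zeta})$ as $\zeta\to+\infty$ vanishes a.e.\ on $(0,\rho^2)$. This proves \eqref{5.1}.

Now let $\chi\in C_0^\infty(\bbR)$ have integral one, and put $S_\ve=\int\chi(\theta)G(\ve\theta)\,d\theta$. This is a rapidly decreasing function of $T$, so it is bounded from $\cH$ into every $\cH^s$. By \eqref{5.1}, it maps $\cC_0$ into $\cC_s$. As $\cC_0$ is dense in $\cH$, the range of $S_\ve$ lies in $\ol{\cC_s}$. Finally, $S_\ve\to I$ strongly in $\cH^s$ as $\ve\downarrow0$.
\end{proof}

Conversely, for discrete spectrum a nonzero defect always shows in the count.

\begin{theorem}\label{t5.2}
Assume Hypothesis \ref{h2.2}, and fix $n_-\ge n_+\ge0$ with $n_-\ge1$. Suppose that $T$ is an operator with discrete spectrum. If $n$ is odd, assume \eqref{1.2} and that $T$ is bounded from below. Then there are $q_\pm$ of degrees $n_\pm$, whose roots are distinct points of $\bbR\setminus\si(T)$, such that
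\[
N(\cW)+\min\{n_-,\de_s\}\le\dim\ran E(\Omega)<\infty .
\]
\end{theorem}

\begin{proof}
The dimension is finite for every choice of the roots. Let $L=\min\{n_-,\de_s\}$. The eigenprojections of $T$ separate the points of $\cZ_s$. So there are distinct eigenvalues $e_1,\dots,e_r$, with $r\le L$, and an $L$-dimensional subspace $\cZ'\subseteq\cZ_s$ on which $E(\{e_1,\dots,e_r\})$ is injective.

Fix the roots of $q_+$ and $n_--r$ roots of $q_-$ at distinct points of $\bbR\setminus\si(T)$. Place the remaining roots of $q_-$ at $e_j\pm\ve$, with the signs chosen so that $q_+(e_j)/q_-(e_j)\to-\infty$ as $\ve\downarrow0$. On the rest of $\si(T)$ one has $|q_+(t)/q_-(t)|\le C(1+t^2)^{-s/2}$, uniformly for small $\ve$. Hence the form \eqref{4.3} is negative definite on $\cZ'$ for small $\ve$, and $\kappa\ge L$ in \eqref{4.2}.
\end{proof}

\begin{example}\label{e5.3}
Let $D\ge4$ be an integer, and let $T$ be the Dirichlet Laplacian on radial functions in the unit ball of $\bbR^D$. In the variable $x=-\ln r$ this is a scalar Sturm--Liouville operator on $[0,\infty)$ with
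\[
P(x)=e^{-(D-2)x},\quad R(x)=e^{-Dx},\quad V=0 .
\]
It is positive and has discrete spectrum. It is in the limit point case at $\infty$, since the solution $r^{2-D}$ is not square integrable near the center. So it belongs to the class in Theorem \ref{t1.1}.

By elliptic regularity, multiplication by a smooth radial cutoff that equals one near the center is bounded in $\cH^s$. On functions supported in a fixed smaller ball, the norm of $\cH^s$ is equivalent to that of the Sobolev space $H^s(\bbR^D)$. Hence the bounded functionals on $\cH^s$ that annihilate $\cC_s$ are the radial distributions in $H^{-s}(\bbR^D)$ supported at the origin. These are spanned by the functionals $u\mapsto(\Delta^ju)(0)$ with $2j+D/2<s$. Therefore
\[
\de_s=\#\{j\in\bbN_0:2j+D/2<s\}.
\]
By Theorems \ref{t4.2} and \ref{t5.2}, formula \eqref{1.6} holds for all choices of the energies if and only if $n_--n_+\le D/2$. Thus every threshold $2,3,4,\dots$ occurs in the limit point case.
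\end{example}

\begin{proof}[Proof of Theorem \ref{t1.3}]
Let $q_\pm$ be the monic polynomial whose roots are the $\la_j$ for which $\Psi_j=\Psi_\pm(\la_j,\cdot)$. Part $(iii)$ is \eqref{4.1}. Parts $(i)$ and $(ii)$ follow from it by \eqref{2.7} and Theorem \ref{t5.1}. Part $(iv)$ follows from \eqref{4.1}, Theorem \ref{t5.2}, and Example \ref{e5.3} with $D=4$.
\end{proof}

\end{document}
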